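# Sharp local bounds for the spacetime mean curvature of spin fill-ins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $h$ be the norm of the spacetime mean curvature vector of the boundary of a spin initial data set satisfying the dominant energy condition. For compact data with untrapped boundary in dimensions $3\le n\le7$, Raulot bounded the minimum and the integral of $h$ by intrinsic boundary data. We derive both bounds from one sharp family of weighted Dirac inequalities, valid for all $n\ge3$ and for complete data with weakly untrapped boundary. We then bound how $h$ can concentrate. Every weak limit $\nu$ of the measures $h\,dV$ satisfies $\nu\le\pi\,\mathscr H^{n-2}$, where $\pi$ is optimal, and $\nu$ vanishes on purely unrectifiable sets of finite $\mathscr H^{n-2}$-measure. For flat tori, we prove the sharp eigenvalue estimate with the mean of $h$ in place of its minimum.

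## 1. Introduction

Throughout, $n\ge3$, $m=n-1$, and $(\Sigma^m,\gamma)$ is a closed connected Riemannian spin manifold. Its Dirac operator is $D$, and $\lambda(\Sigma,\gamma)$ is the least absolute value of an eigenvalue of $D$.

For $\Lambda\ge0$, a *$\Lambda$-fill-in* is a smooth connected spin initial data set $(\Omega^n,g,K)$ such that:

- $(\Omega,g)$ is complete, $\partial\Omega$ is compact, and one component of $\partial\Omega$ is the Riemannian spin manifold $(\Sigma,\gamma)$;
- $\mu-|J|\ge-\Lambda$, where $2\mu=R_g+(\operatorname{tr}K)^2-|K|^2$ and $J=\operatorname{div}(K-(\operatorname{tr}K)g)$;
- $H\ge|P|$ on $\partial\Omega$, where $H$ is the outward mean curvature and $P=\operatorname{tr}_{\partial\Omega}K$.

The case $\Lambda=0$ is the dominant energy condition. Put $h=\sqrt{H^2-P^2}$, and let $\mathcal F_\Lambda$ be the set of all functions $h|_\Sigma$ arising from $\Lambda$-fill-ins.

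### Known results

For compact $0$-fill-ins with $H>|P|$ and $3\le n\le7$, Raulot [R1, Theorems 1 and 3] proved
$$\lambda(\Sigma,\gamma)\ge\tfrac12\min_\Sigma h,\qquad \int_\Sigma h\le C(\Sigma,\gamma),\tag{1.1}$$
with a rigidity statement for the first inequality. The closest related results are the following.

- For $K=0$, the first inequality is due to Hijazi–Montiel–Zhang [HMZ]. The second is due to Bär [B] and to Frenck–Hanke–Hirsch [FHH], who also treat some non-spin fill-ins. For flat tori with $K=0$ and $\Lambda=0$, Bär bounds the mean of $H$ by $4\lambda(\Sigma,\gamma)$.
- The stronger estimate $\lambda(\Sigma,h^2\gamma)\ge\frac12$ is due to Hijazi–Montiel [HM] for $K=0$, and to Hijazi–Montiel–Raulot [HMR1] for $n=3$ without apparent horizons. A Riemannian version with a parameter, closely related to (1.2) below, is in [HMR2].
- Chow [C] proved sharp bounds for $\min h$ in all dimensions, in terms of the hyperspherical radius and the stable systole.
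- The preprint [Q] uses spinors on regularized Jang graphs to study quasi-local mass for boundaries isometric to star-shaped Euclidean hypersurfaces.

### Results

For a spinor $\phi\in H^1(\Sigma)$, set
$$Q_t(\phi)=\int_\Sigma\Big(\frac{4|D\phi|^2}{h+t}-(h-t)|\phi|^2\Big)dV .$$

**Theorem A.** *(a) For every $h\in\mathcal F_\Lambda$, every $t>2\sqrt\Lambda$ and every $\phi\in H^1(\Sigma)$,*
$$Q_t(\phi)\ge0.\tag{1.2}$$
*The constant $4$ is optimal for every $n$ and $t$.*

*(b) If $h\in\mathcal F_0$ is positive, then $\lambda(\Sigma,h^2\gamma)\ge\frac12$. Suppose also that $\Omega$ is compact and $H>|P|$ on $\partial\Omega$. Then equality holds if and only if $\partial\Omega=\Sigma$ and there is $u\in C^\infty(\Omega)$ with $u|_\Sigma=0$ such that $K=\nabla^2u/\sqrt{1+|du|^2}$ and $g+du^2$ has a nonzero parallel spinor.*

In the equality case, $(\Omega,g,K)$ is a global spacelike graph in the Lorentzian product over the Ricci-flat manifold $(\Omega,g+du^2)$.

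Inequality (1.2) implies
$$\int_\Sigma h|\phi|^2\le t\|\phi\|_{L^2}^2+4t^{-1}\|D\phi\|_{L^2}^2.\tag{1.3}$$
For $\Lambda=0$ and an $L^2$-normalized first eigenspinor $\phi$, we therefore get
$$\lambda(\Sigma,\gamma)\ge\max\Big\{\tfrac12\min_\Sigma h,\ \tfrac14\int_\Sigma h|\phi|^2\Big\}.\tag{1.4}$$
By unique continuation, $D$ is invertible as soon as $h\not\equiv0$. If $2\lambda(\Sigma,\gamma)=\min h>0$, then $Q_0(\phi)=0$ and $h$ is constant. So (b) contains Raulot's rigidity statement.

The next theorem is our main result. We write $\mathscr H^{n-2}$ for Hausdorff measure on $(\Sigma,\gamma)$, normalized to agree with area on hypersurfaces of $\Sigma$.

**Theorem B.** *Let $\Lambda\ge0$.*

*(a) There is $C=C(\Sigma,\gamma,\Lambda)$ such that $\int_{B_r(x)}h\le Cr^{n-2}$ for all $h\in\mathcal F_\Lambda$, $x\in\Sigma$ and $r>0$.*

*Let $\nu$ be a weak-$*$ limit of measures $h_k\,dV$ with $h_k\in\mathcal F_\Lambda$. Then:*

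*(b) $\nu(E)=0$ for every purely $(n-2)$-unrectifiable Borel set $E$ with $\mathscr H^{n-2}(E)<\infty$.*

*(c) For every Borel set $E\subset\Sigma$,*
$$\nu(E)\le\pi\,\mathscr H^{n-2}(E).$$
*The constant $\pi$ is optimal for every $n$.*

By weak compactness, (b) and (c) give an estimate that is uniform over all fill-ins. If $E$ is compact with $\mathscr H^{n-2}(E)<\infty$, and $E_{\rm rect}$ is its rectifiable part, then
$$\lim_{\varepsilon\to0}\ \sup_{h\in\mathcal F_\Lambda}\int_{\{\operatorname{dist}(\cdot,E)<\varepsilon\}}h\ \le\ \pi\,\mathscr H^{n-2}(E_{\rm rect}).$$
Thus $(n-2)$-dimensional concentration occurs only along rectifiable edges, with exterior angle at most $\pi$, as for convex bodies. For example, when $n=3$, part (a) alone would allow concentration on the four-corner Cantor set, but (b) excludes it.

**Theorem C.** *If $(\Sigma,\gamma)$ is a flat torus with any spin structure, then every $h\in\mathcal F_0$ satisfies*
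$$\lambda(\Sigma,\gamma)\ge\frac1{2\operatorname{vol}(\Sigma)}\int_\Sigma h .$$
*Equality occurs in every dimension.*

### What is new

Theorems A and B(a) contain both inequalities in (1.1), under weaker hypotheses. Removing the bound $n\le7$ is not by itself the contribution claimed here. I have seen only part of [Q], which may overlap with Theorem A(b) and the first step of Lemma 4. Also, under the hypotheses of [B] or [R1], Theorem B(a) can be extracted from the proofs there.

To my knowledge, Theorem A(a) is new for initial data sets, and Theorem B(b),(c) are new even for $n=3$, $K=0$ and compact $\Omega$. Theorem C halves Bär's constant, reaching the optimal value, and extends his estimate to initial data sets. An optimal bound for a class of Riemannian fill-ins of product $2$-tori appears in [LSZ]. All results here assume that the fill-in is spin.

## 2. Proof of Theorem A

The form $Q_t$ has the shape of the Hardy–Dirac inequalities of [DES]. Following Brendle–Wang [BW], we keep the capillary term in Jang's equation. We absorb the resulting error with a potential in the Dirac equation, in the manner of Cecchini–Zeidler [CZ]. All optimality claims are proved in Section 6.

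### 2.1. A spinor estimate

Let $(\Omega,\hat g)$ be a compact connected spin manifold with boundary. Write $\hat D$ for its Dirac operator, $c$ for Clifford multiplication and $\hat N$ for the outward normal.

The boundary Dirac operator $\mathcal D$ is isomorphic to $D$ or to $D\oplus(-D)$, so it suffices to prove (1.2) for $\mathcal D$. It interchanges the $\pm1$-eigenbundles $\mathbf S^\pm$ of $-ic(\hat N)$. Hence $Q_t(\phi)=Q_t(\phi_+)+Q_t(\phi_-)$. The spinorial Reilly formula [HMZ] is
$$\int_\Omega\Big(|\nabla\psi|^2+\tfrac14\hat R|\psi|^2-|\hat D\psi|^2\Big)=\int_{\partial\Omega}\Big(\langle\mathcal D\psi,\psi\rangle-\tfrac12\hat H|\psi|^2\Big).\tag{2.1}$$
For a one-form $q$, put
$$\mathcal E=\hat R-2|q|^2+2\operatorname{div}q,\qquad \beta=\hat H-q(\hat N).$$

**Lemma 1.** *Suppose $\beta\ge h>0$ on $\partial\Omega$. Let $t\ge0$, and let $f\ge0$ be smooth with $f=t/2$ on the boundary component $\Sigma$. For every smooth section $\phi$ of $\mathbf S^+|_\Sigma$ or of $\mathbf S^-|_\Sigma$, there is a smooth spinor $\psi$ with $|\psi|\ge|\phi|$ on $\Sigma$ and*
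$$\int_\Omega\Big(|\nabla\psi|^2+|\nabla\psi+q\otimes\psi|^2+\big(\tfrac12\mathcal E+2f^2-2|df|\big)|\psi|^2\Big)+\int_{\partial\Omega\setminus\Sigma}h|\psi|^2\le Q_t(\phi).\tag{2.2}$$

*Proof.* We treat $\mathbf S^+$. For $\mathbf S^-$, replace $i$ by $-i$. Extend $\phi$ by zero to $\partial\Omega$. As in [B, R1], consider the elliptic boundary problem
$$\hat D\psi=if\psi,\qquad \psi_+=\phi .$$
Define a vector field $Z$ by $\hat g(Z,X)=\langle-ic(X)\psi,\psi\rangle$. Then
$$|Z|\le|\psi|^2,\qquad \operatorname{div}Z=2f|\psi|^2,\qquad \hat g(Z,\hat N)=|\psi_+|^2-|\psi_-|^2.$$
If $\phi=0$, the divergence theorem gives $\psi|_{\partial\Omega}=0$, so $\psi=0$ by unique continuation. The same holds for the adjoint problem $\hat D\psi=-if\psi$, $\psi_-=0$. By the Fredholm alternative and elliptic regularity [BB], there is a smooth solution for every $\phi$.

Formula (2.1) and the divergence theorem for $|\psi|^2q$ give
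$$\int_\Omega\Big(|\nabla\psi|^2+|\nabla\psi+q\otimes\psi|^2+(\tfrac12\mathcal E-2f^2)|\psi|^2\Big)=\int_{\partial\Omega}\Big(4\operatorname{Re}\langle\mathcal D\psi_+,\psi_-\rangle-\beta|\psi|^2\Big).$$
The divergence theorem for $2fZ$ gives
$$\int_\Omega(4f^2-2|df|)|\psi|^2\le\int_{\partial\Omega}2f\big(|\psi_+|^2-|\psi_-|^2\big).$$
Add these. On $\partial\Omega\setminus\Sigma$, the boundary integrand is at most $-h|\psi|^2$. On $\Sigma$, it is at most
$$4|\mathcal D\phi||\psi_-|-(h+t)|\psi_-|^2-(h-t)|\phi|^2\le\frac{4|\mathcal D\phi|^2}{h+t}-(h-t)|\phi|^2.\qquad\square$$

### 2.2. The capillary Jang equation

For any function $u$ on $(\Omega,g,K)$, set
$$\hat g=g+du^2,\qquad v=\sqrt{1+|du|_g^2},\qquad w=\frac{\nabla u}{v},$$
$$Y=\frac{\nabla^2u}{v}-K,\qquad q=Y(w,\cdot),\qquad\sigma=\operatorname{tr}_{\hat g}Y.$$
Here $\nabla$ is the connection of $g$, and $\hat g^{ij}=g^{ij}-w^iw^j$. The Schoen–Yau identity [SY], in its form for arbitrary $u$ ([BK], with warping factor $1$), reads
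$$\mathcal E=2(\mu-J(w))+|Y|_{\hat g}^2+\sigma^2+2\sigma\operatorname{tr}_gK+2\,d\sigma(w).\tag{2.3}$$

We also need Yau's boundary computation (see [R1, §3]). Suppose that $u$ is locally constant on $\partial\Omega$ and that $\sigma=0$ there. Let $N$ be the outward $g$-unit normal and $p=N(u)$. Then $\hat N=N/v$, $\hat H=H/v$ and
$$q(\hat N)=p\,Y(\hat N,\hat N)=-p\operatorname{tr}_{\partial\Omega}Y=p\,(P-pH/v).$$
If $H\ge|P|$, it follows that
$$\beta=vH-pP=\sqrt{h^2+(pH-vP)^2}\ \ge\ h.\tag{2.4}$$

The next lemma is standard and goes back to [SY]. We recall the estimates to show that they hold in every dimension.

**Lemma 2.** *Let $\Omega$ be compact with $H>|P|$ on $\partial\Omega$. For each $\tau>0$, there is a smooth solution of $\sigma=\tau u$ with $u|_{\partial\Omega}=0$. On $\partial\Omega$, $|du|_g$ is bounded independently of $\tau$.*

*Proof.* Replace $K$ by $sK$ with $s\in[0,1]$. The maximum principle gives $\tau|u|\le\max|\operatorname{tr}K|$.

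Let $r$ be the distance to $\partial\Omega$, and put $z=-\log(1-r/\delta)$ on $\{r<\delta\}$. Since $z'\ge1/\delta$ and $z''=(z')^2$, we have
$$\sigma[\pm z]=\mp H-sP+O(\delta).$$
For a small $\delta$ independent of $s$ and $\tau$, the comparison principle gives $|u|\le z$. Hence $|du|\le1/\delta$ on $\partial\Omega$.

At an interior maximum of $|du|^2$ we have $dv=0$ and $\nabla_ww=0$. Differentiate the equation along $w$ and commute derivatives. At that point,
$$\tau|du|^2/v\le-\operatorname{Ric}(w,w)+C|\nabla K|.$$
So, for fixed $\tau$, solutions are bounded in $C^1$ uniformly in $s$. Quasilinear elliptic theory [GT] gives the higher estimates. The linearization has zeroth-order coefficient $-\tau$ and is invertible. The continuity method, starting from $u=0$ at $s=0$, finishes the proof. $\square$

### 2.3. Proof of (1.2)

**Step 1.** Assume that $\Omega$ is compact, that $H>|P|$ on $\partial\Omega$, and that there is a smooth $f_0>0$ with
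$$f_0|_\Sigma=t/2,\qquad \mu-|J|+2f_0^2-2|df_0|_g\ge\varepsilon>0.\tag{2.5}$$
No other energy condition is used in this step.

Take $u$ from Lemma 2. Then $d\sigma(w)=\tau|du|_g^2/v\ge0$ and $|d\sigma|_{\hat g}\le\tau$. For a constant $a>0$, put $f=(f_0^2+a^2\sigma^2)^{1/2}$. This equals $t/2$ on $\Sigma$, and $|df|_{\hat g}\le|df_0|_g+a\tau$. With $\kappa=\max|\operatorname{tr}K|$, identity (2.3) gives
$$\begin{aligned}\tfrac12\mathcal E+2f^2-2|df|_{\hat g}&\ge\tfrac12|Y|^2_{\hat g}+\varepsilon+2a^2\sigma^2-\kappa|\sigma|-2a\tau\\&\ge\tfrac12|Y|^2_{\hat g}+\varepsilon-\frac{\kappa^2}{8a^2}-2a\tau.\end{aligned}$$
Choose $a$ large and then $\tau$ small, so that this is at least $\frac12|Y|_{\hat g}^2$. The metrics $g$ and $\hat g$ induce the same boundary metric. By (2.4) and Lemma 1, for each smooth section $\phi$ of $\mathbf S^\pm|_\Sigma$,
$$\int_\Omega\Big(|\nabla\psi|^2+|\nabla\psi+q\otimes\psi|^2+\tfrac12|Y|^2|\psi|^2\Big)dV_{\hat g}\le Q_t(\phi).\tag{2.6}$$
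Adding the two chiralities and using density proves (1.2) in this case.

**Step 2.** Assume only $H\ge|P|$, with $\Omega$ still compact and (2.5) still valid. Replace $g$ by $e^{2\delta\omega}g$, where $\omega=0$ and $N\omega=1$ on $\partial\Omega$. This preserves $\gamma$ and $P$ and replaces $H$ by $H+m\delta$. For small $\delta>0$, condition (2.5) persists with a smaller $\varepsilon$. Apply Step 1 and let $\delta\to0$. Taking $f_0=t/2$ proves (1.2) for all compact $\Lambda$-fill-ins.

**Step 3.** Let $\Omega$ be noncompact. By completeness, there is a smooth proper function $r\ge0$ with $r|_{\partial\Omega}=0$ and $|dr|\le1$. Put $L=4/t$ and $f_1=2/(L-r)$ on $\{r<L\}$. Then $2|df_1|\le f_1^2$, so
$$2f_1^2-2|df_1|\ge t^2/4>\Lambda.$$

Choose a compact connected smooth domain $\Omega'$ containing $\{r\le L+1\}$. Change $g$ conformally inside $\{r>L\}$ so that $H>|P|$ on the new boundary components.

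For large $M$, choose a smooth function $\Theta$ with $0\le\Theta'\le1$ that is the identity on $(-\infty,M]$ and is constant on $[M+1,\infty)$. Put $f_0=\Theta(f_1)$, extended by this constant to the rest of $\Omega'$. Outside $\{f_1\le M\}$ we have
$$2f_0^2-2|df_0|\ge2M^2-(M+1)^2.$$
Thus (2.5) holds on $\Omega'$ when $M$ is large, and Step 2 applies. $\square$

### 2.4. Proof of Theorem A(b)

We use the conformal covariance
$$D_{b^2\gamma}\big(b^{-\frac{m-1}2}\phi\big)=b^{-\frac{m+1}2}D_\gamma\phi.\tag{2.7}$$
For $h>0$, it shows that $Q_0\ge0$ is equivalent to $\lambda(\Sigma,h^2\gamma)\ge\frac12$. Equality holds exactly when $Q_0(\phi)=0$ for some smooth $\phi\ne0$. Letting $t\to0$ in (1.2) proves the inequality.

Now let $\Omega$ be compact with $H>|P|$, and suppose $Q_0(\phi)=0$ with $\|\phi\|_{L^2}=1$. Then $Q_t(\phi_\pm)\le Q_t(\phi)\le t$. Apply Step 1 with $t=t_k\to0$ and $f_0=t_k/2$, using whichever of $\phi_\pm$ has the larger norm. By (2.6), we obtain $u_k$ and $\psi_k$ with
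$$\int_\Sigma|\psi_k|^2\ge\tfrac12,\qquad\int_\Omega\Big(|\nabla\psi_k|^2+(|q_k|^2+|Y_k|^2)|\psi_k|^2\Big)dV_{\hat g_k}\to0.$$

We transfer this information to the fixed metric $g$. Put $F_k=v_k^{-1/2}|\psi_k|$. For any $u$,
$$d\log v=q+K(w,\cdot),\qquad\nabla_iw^j=\hat g^{jl}(K_{il}+Y_{il}).$$
Also $dV_{\hat g}=v\,dV_g$. Covectors satisfy $|\alpha|_g\le v|\alpha|_{\hat g}$, and vectors satisfy $|X|_g\le|X|_{\hat g}$. Together with Kato's inequality, these facts give
$$dF_k+\tfrac12F_kK(w_k,\cdot)\to0,\qquad F_k\big(\nabla_iw_k^j-(g^{jl}-w_k^jw_k^l)K_{il}\big)\to0\tag{2.8}$$
in $L^2(\Omega,g)$.

By Lemma 2, $v_k$ is bounded on $\partial\Omega$, so $\|F_k\|_{L^2(\Sigma)}$ is bounded away from zero. By the trace inequality and (2.8), so is $\|F_k\|_{L^2(\Omega)}$. We may therefore normalize $\|F_k\|_{L^2(\Omega)}=1$ and keep (2.8).

Since $|w_k|<1$, both $F_k$ and $F_kw_k$ are now bounded in $H^1$. Along a subsequence, they converge weakly in $H^1$, and also in $L^2$ and almost everywhere on both $\Omega$ and $\partial\Omega$. The limit $F\not\equiv0$ of $F_k$ satisfies $|dF|\le CF$. The functions $\log(F+\delta)$ are then uniformly Lipschitz for $\delta>0$, so $F$ is positive and Lipschitz.

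Hence $w_k\to w\in H^1$ almost everywhere, and (2.8) gives
$$\nabla_iw^j=(g^{jl}-w^jw^l)K_{il}.$$
By bootstrapping, $w$ is smooth. On $\partial\Omega$ it is normal and satisfies $|w|<1$. Since
$$d(1-|w|^2)=-2(1-|w|^2)K(w,\cdot),$$
we have $|w|<1$ everywhere. The one-form $\alpha=w^\flat/\sqrt{1-|w|^2}$ satisfies $\nabla\alpha=\sqrt{1+|\alpha|^2}\,K$. In particular it is closed, and its pullback to $\partial\Omega$ vanishes.

Local primitives of $\alpha$ have $Y=0$. By (2.3) and (2.4), the metric $\hat g=g+\alpha^2$ has $\hat R\ge0$ and $\hat H\ge h>0$. Apply Lemma 1 with $q=0$, $f=0$ and $t=0$ to a nonzero component $\phi_\pm$, for which $Q_0(\phi_\pm)=0$. We obtain a nonzero parallel spinor that vanishes on $\partial\Omega\setminus\Sigma$. Thus $\partial\Omega=\Sigma$ and $\hat g$ is Ricci-flat.

Since $\hat H>0$, Bochner's formula for harmonic one-forms normal to the boundary gives $H^1(\Omega,\Sigma;\mathbb R)=0$. Hence $\alpha=du$ with $u|_\Sigma=0$.

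Conversely, $Y=0$ implies $q=0$ and $pH=vP$, so $\hat H=h$ by (2.4). A parallel spinor then satisfies $\mathcal D\psi=\frac12h\psi$ on $\Sigma$, and $Q_0(\psi)=0$. $\square$

## 3. Growth and rectifiability

### Proof of Theorem B(a)

Suppose that $\operatorname{inj}(x)\ge2r$ and $|\sec|\le r^{-2}$ on $B_{2r}(x)$. Radial parallel transport from $x$ gives a unit spinor $\phi_0$ on this ball with $|\nabla\phi_0|\le C_n/r$. Let $\chi$ be a cutoff supported in $B_{2r}(x)$, equal to $1$ on $B_r(x)$, with $|d\chi|\le2/r$. Inequality (1.3), with $\phi=\chi\phi_0$ and $t=r^{-1}+2\sqrt\Lambda$, gives
$$\int_{B_r(x)}h\le C_n\big(r^{n-2}+\sqrt\Lambda\,r^{n-1}\big).$$
This covers all small radii. A finite covering handles the others. $\square$

It follows that any limit measure satisfies $\nu(B_r)\le Cr^{m-1}$, and therefore $\nu\le C\mathscr H^{m-1}$.

### Proof of Theorem B(b)

Let $\mathsf a$ be a Hölder continuous, uniformly elliptic matrix on $\mathbb R^m$. Let $\Gamma(x,y)$ be the fundamental solution of $-\operatorname{div}(\mathsf a\nabla\,\cdot)$, and put $\mathsf k=\nabla_x\Gamma$. On bounded sets, $|\mathsf k(x,y)|\le C|x-y|^{1-m}$. We use the following theorem.

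**Rectifiability theorem** ([NTV] for $\mathsf a=I$; [PPT, Theorem 1.2] in general). *Let $E\subset\mathbb R^m$ be compact with $\mathscr H^{m-1}(E)<\infty$. Suppose that the integral operators with kernels $\mathsf k(x,y)\mathbf 1_{|x-y|>\varepsilon}$ are bounded on $L^2(\mathscr H^{m-1}|_E)$, uniformly in $\varepsilon>0$. Then $E$ is $(m-1)$-rectifiable.*

Choose small coordinate balls $U\Subset U'$ in $\Sigma$, and put $\mathsf a^{ij}=\sqrt{\det\gamma}\,\gamma^{ij}$ on $U'$. If $m=2$, use isothermal coordinates and take $\mathsf a=I$ on $\mathbb R^2$. If $m\ge3$, extend $\mathsf a$ to a smooth elliptic matrix equal to $I$ outside a compact set.

Fix $\zeta\in C_c(U)$ with $0\le\zeta\le1$, and put $\nu_k=\zeta h_k\,dV$. Constants below do not depend on $k$.

**Step 1: the kernel $\mathsf k$ is bounded on $L^2(\nu_k)$.** For a real continuous function $\eta$, let
$$G(x)=\int\Gamma(x,y)\eta(y)\,d\nu_k(y).$$
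Then $G\in H^2_{\rm loc}$ and $-\Delta_\gamma G=\eta\zeta h_k$ on $U'$. Choose a smooth unit spinor $\phi_0$ on $U'$ and a cutoff $\chi\in C_c^\infty(U')$ equal to $1$ on $U$. The spinor $\phi=\chi\,c(dG)\phi_0$ satisfies
$$|\phi|=\chi|dG|,\qquad|D\phi|\le|\eta|\zeta h_k+C|dG|.$$
Apply (1.2) with $t=1+2\sqrt\Lambda$. The weight $(h_k+t)^{-1}$ cancels one factor of $h_k$, and we get
$$\int|dG|^2d\nu_k\le8\int\eta^2d\nu_k+C\int_{U'}|dG|^2dV.$$
By Cauchy–Schwarz,
$$|dG(x)|^2\le C\int\frac{d\nu_k(y)}{|x-y|^{m-3/2}}\ \int\frac{\eta(y)^2\,d\nu_k(y)}{|x-y|^{m-1/2}}.$$
The first factor is bounded, by part (a). The integral of the second over $x\in U'$ is at most $C\int\eta^2d\nu_k$. Thus, for all continuous complex functions $\eta_1,\eta_2$,
$$\Big|\iint\mathsf k(x,y)\eta_1(x)\eta_2(y)\,d\nu_k\,d\nu_k\Big|\le C\|\eta_1\|_{L^2(\nu_k)}\|\eta_2\|_{L^2(\nu_k)}.\tag{3.1}$$
The integral converges absolutely because each $\nu_k$ has bounded density.

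**Step 2: passage to the limit.** We use a device from [LT]. Choose $\varrho\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. By Fourier inversion, there is $a\in L^1(\mathbb R^m)$ with
$$\varrho\Big(\frac{x-y}\varepsilon\Big)=\int a(\xi)\,e^{i\xi\cdot x/\varepsilon}e^{-i\xi\cdot y/\varepsilon}\,d\xi.$$
Hence (3.1) also holds, uniformly in $\varepsilon$, for the kernel
$$\mathsf k_\varepsilon(x,y)=\big(1-\varrho((x-y)/\varepsilon)\big)\mathsf k(x,y).$$
This kernel is continuous, so the bound passes to the limit measure $\zeta\nu$.

The difference between $\mathsf k_\varepsilon$ and $\mathsf k\mathbf 1_{|x-y|>\varepsilon}$ is at most $C\varepsilon^{1-m}\mathbf 1_{|x-y|\le2\varepsilon}$. By Schur's test and the growth bound, it defines a uniformly bounded operator. So the sharp truncations are uniformly bounded on $L^2(\zeta\nu)$.

**Step 3: conclusion.** Suppose that $\mathscr H^{m-1}(E)<\infty$ and $\nu(E)>0$. Then $\nu|_E=\theta\,\mathscr H^{m-1}|_E$ with $\theta$ bounded. Choose a compact set $E'\subset E$ of positive measure, inside some ball $U$ as above, on which $\theta$ is bounded away from zero. Take $\zeta=1$ on $E'$.

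On $E'$, the measure $\zeta\nu$ is comparable to Euclidean $\mathscr H^{m-1}$. By Step 2 and the rectifiability theorem, $E'$ is rectifiable. Hence $E$ is not purely unrectifiable. $\square$

## 4. Subcritical functions and collars

Call a smooth function $b>0$ on a closed Riemannian spin manifold $(S^m,\gamma)$ *subcritical* if
$$\int_Sb|\phi|^2\le4\int_S\frac{|D\phi|^2}b\qquad\text{for all }\phi.$$
By (2.7), this means $\lambda(S,b^2\gamma)\ge\frac12$.

If $D$ is invertible, define $\mathcal N(b)=\|b^{1/2}D^{-1}b^{1/2}\|_{L^2\to L^2}$ for continuous $b\ge0$. A smooth $b>0$ is subcritical exactly when $\mathcal N(b)\le2$. Since $\mathcal N$ is homogeneous and continuous in the supremum norm,
$$\mathcal N(b)\le2\ \Longrightarrow\ b\text{ is a uniform limit of subcritical functions}.\tag{4.1}$$

**Lemma 3.** *Let $g$ be a metric of nonnegative scalar curvature on $W=S\times[0,1]$. Let $b_0,b_1>0$ be the mean curvatures of the ends $S_0,S_1$, both taken with respect to the normal pointing in the direction of increasing parameter. If $b_0$ is subcritical, then so is $b_1$.*

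*Proof.* Extend $b_0,b_1$ to a smooth function $b>0$ on $W$. Let $\bar g=b^2g$, with boundary operator $\bar{\mathcal D}$. Suppose that $b_1$ is not subcritical. Then $\bar{\mathcal D}$ has an eigenvalue in $(-\frac12,\frac12)$ on $S_1$, and none on $S_0$.

Let $\mathcal B$ be the Atiyah–Patodi–Singer boundary condition given by the spectral subspace of $\bar{\mathcal D}$ for $(-\infty,\frac12)$. Since $\bar{\mathcal D}$ anticommutes with Clifford multiplication by the normal, the adjoint condition $\mathcal B^*$ corresponds to $(-\infty,-\frac12]$. The indices for nested elliptic boundary conditions differ by the codimension [BB, §8]. Therefore
$$2\operatorname{ind}(D_{\bar g},\mathcal B)=\operatorname{ind}(D_{\bar g},\mathcal B)-\operatorname{ind}(D_{\bar g},\mathcal B^*)=\dim(\mathcal B/\mathcal B^*)>0.$$

The operator $b^{-(m+1)/2}D_g\,b^{(m-1)/2}$ differs from $D_{\bar g}$ by a term of order zero, so it has the same index. Hence there is a smooth $\bar\psi\ne0$ with boundary values in $\mathcal B$ such that $\psi=b^{(m-1)/2}\bar\psi$ satisfies $D_g\psi=0$. By (2.1) and (2.7),
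$$\int_W|\nabla\psi|^2dV_g\le\int_{S_0}\big\langle(\bar{\mathcal D}+\tfrac12)\bar\psi,\bar\psi\big\rangle\,d\bar V+\int_{S_1}\big\langle(\bar{\mathcal D}-\tfrac12)\bar\psi,\bar\psi\big\rangle\,d\bar V.$$
The first term on the right is nonpositive, because only eigenvalues $\le-\frac12$ occur in $\bar\psi|_{S_0}$. The second is negative unless $\bar\psi|_{S_1}=0$. Thus $\psi$ is parallel and vanishes on $S_1$, a contradiction. $\square$

We apply this to quasi-spherical collars, as used in [ST, SWW]. Let $\gamma^s$ be a smooth family of metrics on $S$ with scalar curvature $R_s\ge0$. Assume that $A=\frac12\partial_s\gamma^s\ge0$ and $\bar H=\operatorname{tr}_{\gamma^s}A>0$. The metric $U^2ds^2+\gamma^s$ is scalar-flat exactly when
$$\bar H\,\partial_sU=U^2\Delta_sU+\Big(\partial_s\bar H+\tfrac12(\bar H^2+|A|^2)\Big)U-\tfrac12R_sU^3.\tag{4.2}$$
On compact $s$-intervals, the maximum principle bounds $U$ above, using $R_s\ge0$, and then away from zero. So any smooth positive initial value gives a smooth solution on the whole interval. The slices have mean curvature $b^s=\bar H/U$, and
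$$\frac d{ds}\int_Sb^s\,dV_s=\frac12\int_S\Big(R_sU+\frac{\bar H^2-|A|^2}U\Big)dV_s\ge0.\tag{4.3}$$

**Lemma 4.** *Let $(S,\gamma_0)\subset\mathbb R^n$ be a closed hypersurface with positive definite second fundamental form and mean curvature $H_0$. Suppose that $\gamma_j\to\gamma_0$ smoothly and that $b_j$ is subcritical on $(S,\gamma_j)$. Then*
$$\limsup_j\int_Sb_j\,dV_{\gamma_j}\le\int_SH_0\,dV_{\gamma_0}.$$

For the fixed metric $\gamma_0$ and constant $b$, this is in [R2].

*Proof.* First let $b$ be subcritical for $\gamma_0$. Let $(S_s,\gamma^s)$, $s\ge0$, be the outer parallel hypersurfaces, with Euclidean mean curvature $\bar H$. Solve (4.2) with $U(0)=H_0/b$. Shi and Tam [ST, Theorem 2.1 and Lemma 4.2] show that $U=1+O(s^{2-n})$ and that
$$\mathfrak m(s)=\int_{S_s}\bar H(1-U^{-1})$$
is nonincreasing.

By Lemma 3, $\bar H/U$ is subcritical on every $S_s$. Test this with the restriction of a constant unit spinor of $\mathbb R^n$, which has $|\mathcal D\phi|=\bar H/2$. This gives
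$$0\le\int_{S_s}\bar H(U-U^{-1})=2\mathfrak m(s)+\int_{S_s}\bar H\,\frac{(U-1)^2}U\le2\mathfrak m(0)+O(s^{2-n}).$$
Hence $\mathfrak m(0)\ge0$, that is, $\int b\le\int H_0$.

For the general case, fix $a>1$. For large $j$, the family $\gamma^s=(1-s)\gamma_j+sa^2\gamma_0$, $0\le s\le1$, has $A>0$ and $R_s>0$. Solve (4.2) with $b^0=b_j$. By Lemma 3, $b^1$ is subcritical on the dilated hypersurface $aS$. By (4.3) and the first case,
$$\int b_j\,dV_{\gamma_j}\le\int b^1\,dV_{a^2\gamma_0}\le a^{n-2}\int_SH_0\,dV_{\gamma_0}.$$
Let $a\to1$. $\square$

## 5. Proof of Theorem B(c)

We blow up at a point of an edge and transplant the result conformally to a very flat ellipsoid. The edge becomes the rim of the ellipsoid, and Lemma 4 applies.

**Step 1: reduction to a density bound.** We may assume $\mathscr H^{m-1}(E)<\infty$. Then $E$ is the union of a purely unrectifiable set, a null set, and countably many subsets of $C^1$ hypersurfaces of $\Sigma$ [M, Chapter 15]. By (b) and the bound $\nu\le C\mathscr H^{m-1}$, it suffices to consider one such hypersurface $T$.

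Write $\nu|_T=\theta\,\mathscr H^{m-1}|_T$, and let $x\in T$ be a Lebesgue point of $\theta$. We must show that $\theta(x)\le\pi$. Identify $T_x\Sigma$ isometrically with $\mathbb R^m$ so that $T_xT$ is $\Pi=\{y_m=0\}$.

**Step 2: the model.** For $\epsilon>0$, let $(S,\gamma_0)$ be the ellipsoid
$$z_1^2+\dots+z_m^2+\epsilon^{-2}z_n^2=1$$
in $\mathbb R^n$. Its metric has the form
$$ds^2+R(s)^2g_{S^{m-1}}=R^2\big(d\xi^2+g_{S^{m-1}}\big),\qquad d\xi=ds/R,$$
with $\xi=0$ on the equator $\{z_n=0\}$. This gives a conformal diffeomorphism to the round sphere that takes equator to equator. It is smooth at the poles, because there $R$ is an odd smooth function of the distance to the pole, with derivative $1$.

Project stereographically from a point $p$ of the equator. This identifies $(S\setminus\{p\},\gamma_0)$ with $(\mathbb R^m,\rho^2\delta)$, where $\delta$ is the Euclidean metric and $\rho$ is comparable to $(1+|y|^2)^{-1}$. The equator, a unit $(m-1)$-sphere, corresponds to $\Pi$. So
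$$\int_\Pi\rho^{m-1}=|S^{m-1}|.\tag{5.1}$$

As $\epsilon\to0$, the solid ellipsoid converges to the unit $m$-disc. The boundary of the $r$-neighbourhood of that disc has area $2|B^m|+\pi|S^{m-1}|r+O(r^2)$. The coefficients in Steiner's formula are continuous under convergence of convex bodies, so
$$\int_SH_0\to\pi|S^{m-1}|\qquad(\epsilon\to0).\tag{5.2}$$

Until the last step, fix $\epsilon$ and a function $\zeta\in C_c(\mathbb R^m)$ with $0\le\zeta\le1$. Constants may depend on both.

**Step 3: blow-up.** Let $r_j\to0$ and $\iota_j(y)=\exp_x(r_jy)$. Put
$$\gamma_j=r_j^{-2}\iota_j^*\gamma,\qquad \mathsf h_j=r_j\,h_{k(j)}\circ\iota_j.$$
Then $\gamma_j\to\delta$ smoothly on compact sets. Since $x$ is a Lebesgue point, the measures $r_j^{1-m}\iota_j^*(\nu|_T)$ converge to $\theta(x)\mathscr H^{m-1}|_\Pi$. Since $\nu\ge\nu|_T$, we can choose $k(j)$ so large that
$$\liminf_j\int\zeta\rho^{m-1}\mathsf h_j\,dV_{\gamma_j}\ge\theta(x)\int_\Pi\zeta\rho^{m-1}.\tag{5.3}$$
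By scaling, (1.2) holds for $(\gamma_j,\mathsf h_j)$, for all $t>2r_j\sqrt\Lambda$ and all $H^1$ spinors compactly supported in the rescaled chart.

Let $L_j\to\infty$. Cut off $\gamma_j-\delta$ between the radii $2L_j$ and $3L_j$, and multiply the resulting metric by $\rho^2$. This gives a metric $\tilde\gamma_j$ on $S$ that equals $\rho^2\gamma_j$ on $B_{2L_j}$. By a diagonal argument, if $L_j$ grows slowly enough, then $\tilde\gamma_j\to\gamma_0$ smoothly on $S$ and $L_j^{-3/2}>2r_j\sqrt\Lambda$.

Put $\tilde h_j=\zeta\mathsf h_j/\rho$, a continuous function on $S$. For large $j$, the integral on the left of (5.3) equals $\int_S\tilde h_j\,dV_{\tilde\gamma_j}$.

**Step 4: $\mathcal N(\tilde h_j)\le2+o(1)$ on $(S,\tilde\gamma_j)$.** Let $\tilde D$ be the Dirac operator of $\tilde\gamma_j$, and let $M$ be multiplication by $\tilde h_j^{1/2}$. Norms in this step are taken on $(S,\tilde\gamma_j)$, and constants do not depend on $j$.

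Since $\gamma_0$ has positive scalar curvature, the Lichnerowicz formula gives $\|\phi\|_{H^1}\le C\|\tilde D\phi\|_{L^2}$ for large $j$. Inequality (1.3) with $t=1$ and a fixed cutoff gives $\|M\phi\|_{L^2}\le C\|\phi\|_{H^1}$. Taking adjoints,
$$\|\tilde D^{-1}M\|=\|M\tilde D^{-1}\|\le C.$$

Let $\|\eta\|_{L^2}=1$ and $\phi=\tilde D^{-1}M\eta\in H^1$. Then $\|\phi\|_{L^2}\le C$, and $\phi$ is harmonic outside $\operatorname{supp}\zeta$. By interior estimates, $|\phi|\le C$ on a fixed neighbourhood of $p$.

Write $L=L_j$ and put $\phi'=\rho^{(m-1)/2}\phi$ on $B_{2L}$. Then $|\phi'|\le C|y|^{1-m}$ outside a fixed ball, and by (2.7),
$$|D_{\gamma_j}\phi'|^2=\rho^m\zeta\mathsf h_j|\eta|^2.$$
Let $\chi$ be a cutoff supported in $B_{2L}$, equal to $1$ on $B_L$, with $|d\chi|\le C/L$. With respect to $dV_{\gamma_j}$, for every $t>0$,
$$\int|\chi\phi'|^2\le CL,\qquad\int|d\chi|^2|\phi'|^2\le CL^{-m},\qquad\int\frac{|D_{\gamma_j}\phi'|^2}{\mathsf h_j+t}\le\int\rho^m|\eta|^2\le1.$$
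The supports of $d\chi$ and $D_{\gamma_j}\phi'$ are disjoint. Apply (1.2) to $\chi\phi'$ with $t=L^{-3/2}$. Since $m\ge2$,
$$\|M\tilde D^{-1}M\eta\|_{L^2}^2\le\int\mathsf h_j|\chi\phi'|^2dV_{\gamma_j}\le4+CtL+Ct^{-1}L^{-m}\le4+CL^{-1/2}.$$
This proves the claim.

**Step 5: conclusion.** By Step 4 and (4.1), there are numbers $a_j\to1$ and subcritical functions $b_j$ on $(S,\tilde\gamma_j)$ with $\sup|b_j-a_j\tilde h_j|\to0$. Lemma 4 and (5.3) give
$$\theta(x)\int_\Pi\zeta\rho^{m-1}\le\int_SH_0.$$
Let $\zeta$ increase to $1$, and then let $\epsilon\to0$. By (5.1) and (5.2), $\theta(x)\le\pi$. $\square$

## 6. Flat tori and sharpness

### Proof of Theorem C

Write $\lambda=\lambda(\Sigma,\gamma)$. If $\lambda=0$, then $h\equiv0$ by (1.4). Otherwise, apply (1.2) to $\phi=D^{-1}h^{1/2}\eta$ and let $t\to0$. This gives $\mathcal N(h)\le2$. By (4.1), it suffices to show that every subcritical function $b$ has mean $\bar b\le2\lambda$.

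By Fourier expansion, there is a unit covector $\xi$ on $\mathbb R^m$ such that $\phi=e^{i\lambda\xi(y)}\phi_0$ descends to a spinor on $\Sigma$ for any constant unit spinor $\phi_0$. Consider the flat metrics
$$\gamma^s=\gamma+(s^2-1)\,\xi\otimes\xi,\qquad s\ge1.$$
For $\gamma^s$, the same formula defines a unit spinor with $|D\phi|=\lambda/s$. Here $\bar H=|A|=1/s$, so (4.2) becomes
$$\partial_sU=sU^2\Delta_sU.$$
Solve this with $U(1)=1/b$. The solution stays between its initial extreme values. With all integrals taken against $dV_\gamma$,
$$\frac d{ds}\int U^{-1}=0,\qquad\frac d{ds}\int\log U=-s\int|dU|_{\gamma^s}^2\le-\frac1s\int|dU|_\gamma^2.$$
Since $\int\log U$ is bounded and $\int_1^\infty ds/s=\infty$, we have $\|dU\|_{L^2(\gamma)}\to0$ along a sequence $s_i\to\infty$. By the Poincaré inequality, a subsequence of $U(s_i)$ converges in $L^2$ to a constant. By the conservation law, this constant is $1/\bar b$.

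By Lemma 3, $1/(sU)$ is subcritical for $\gamma^s$. Testing with $\phi$ gives $\int U^{-1}\le4\lambda^2\int U$. In the limit, $\bar b\le4\lambda^2/\bar b$. $\square$

### Sharpness of the three constants

Let $\Omega=\mathcal C\times T^{n-2}$ with $K=0$. Here $\mathcal C\subset\mathbb R^2$ is a smooth convex domain of fixed perimeter $\ell$, and the flat torus $T^{n-2}$ has the periodic spin structure. The boundary is a flat spin torus that does not depend on $\mathcal C$. It has $\lambda=\pi/\ell$, and $h$ is the curvature of $\partial\mathcal C$. The mean of $h$ is $2\pi/\ell$, so equality holds in Theorem C.

Now let $\mathcal C$ run through ellipses collapsing to a segment of the $x$-axis. Then $h\,dV$ converges to $\pi\mathscr H^{n-2}$ restricted to two parallel copies of $T^{n-2}$. So the constant $\pi$ in Theorem B(c) is attained.

Finally, fix $t>0$ and use the same ellipses. Let $\vartheta$ be the angle of the outward normal. With respect to arclength, $\vartheta'=h$ and $x'=-\sin\vartheta$. The antiperiodic function $e^{tx/2}\cos(\vartheta/2)$, multiplied by a locally parallel unit spinor, defines a spinor $\phi$ on the boundary with
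$$4|D\phi|^2=e^{tx}\sin^2(\vartheta/2)\,(h+t+t\cos\vartheta)^2.$$
As the ellipses collapse, $\oint|\cos\vartheta|\to0$. Hence, up to the factor $\operatorname{vol}(T^{n-2})$,
$$Q_t(\phi)=\oint e^{tx}(t-h\cos\vartheta)+o(1)=\oint te^{tx}\cos^2\vartheta+o(1)\to0.$$
The second equality comes from integrating $(e^{tx}\sin\vartheta)'$. The integral $\int|D\phi|^2/(h+t)$ stays bounded away from zero, so the constant $4$ in Theorem A cannot be lowered.
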